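\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questionx}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\del}{\partial}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lotimes}{\otimes^{\sf L}}

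\title[Functoriality of cohomological support varieties]{Functoriality of cohomological support varieties\\ and the complete intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watson asked how the cohomological support variety $\cV_R(M)$ of a complex over a local ring $R$ changes under a functor between bounded derived categories, and settled the case of restriction of scalars. We treat all functors given by a kernel. In positive residue characteristic, we prove that the variety of the image is always determined by $\cV_R(M)$ if and only if $R$ is a complete intersection. The reason is that support varieties over finite free extensions of $R$ detect every element of even degree in the homotopy Lie algebra of $R$. In every characteristic we identify the coarsest refinement of $\cV_R(M)$ that is functorial. In characteristic zero, we prove the characterization of complete intersections for Golod rings, monomial rings, and rings of codepth at most three.
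\end{abstract}

\maketitle

\section*{Introduction}

Support varieties entered local algebra through Avramov's work on complete intersections \cite{Av89}. Over such rings they control the vanishing of Ext and Tor \cite{AB00b} and the thick subcategories of the singularity category \cite{St14}. Jorgensen \cite{Jo02} and Pollitz \cite{Po19,Po21} extended the construction to all local rings, and it is a basic problem to decide how much of the theory extends with it.

In this paper all local rings are commutative and noetherian, and have the same algebraically closed residue field $k$. Let $R$ be such a ring and $\widehat R\cong Q/I$ a minimal Cohen presentation. Each object $M$ of the bounded derived category $D^f(R)$ has a cohomological support variety, which is a closed cone
\[
\cV_R(M)\subseteq \A_R\coloneqq I/\m_QI .
\]
Our starting point is the following problem, posed by Watson \cite[Question 1]{Wa25}.

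\begin{questionx}\label{q_main}
Let $F\colon D^f(R)\to D^f(S)$ be a functor. What does $\cV_R(M)$ say about $\cV_S(F(M))$?
\end{questionx}

Watson proved that when $F$ is restriction of scalars, $\cV_S(F(M))$ is the preimage of $\cV_R(M)$ under a linear map. This holds with no assumption on the rings. For complete intersections, or their derived analogues, more was known: Dao and Sanders \cite{DS17} and Iyengar, Pollitz, and Sanders \cite{IPS22} computed the varieties of tensor products, and Arinkin and Gaitsgory \cite{AG15} studied direct and inverse images in characteristic zero.

We consider Question \ref{q_main} for \emph{kernel functors}, the local version of Fourier--Mukai functors; see Definition \ref{d_kernel}. They include restriction along finite maps, base change along maps of finite flat dimension, and tensoring with perfect complexes. In view of Watson's theorem one might hope that, over any ring, $\cV_R(M)$ determines $\cV_S(F(M))$ for all such $F$. Our first main result says exactly when this is so, in positive and in mixed characteristic. By a \emph{finite free extension} we mean a local homomorphism $R\to S$ that makes $S$ a free $R$-module of finite rank.

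\begin{introthm}\label{thmA}
Let $R$ be a local ring whose residue field has positive characteristic. The following are equivalent.
\begin{enumerate}
\item $R$ is a complete intersection.
\item For each kernel functor $F\colon D^f(R)\to D^f(S)$, the variety $\cV_S(F(M))$ depends only on $\cV_R(M)$.
\item For each local map $R\to S$ of finite flat dimension, the integer
\[
\dim\cV_S(S\lotimes_RM)-\dim\cV_R(M)
\]
is the same for all nonzero $M$ in $D^f(R)$.
\item For each finite free extension $R\to S$, the dimension of $\cV_S(S\otimes_RM)$ depends only on $\cV_R(M)$.
\end{enumerate}
\end{introthm}

That (1) implies the other conditions follows from an explicit formula, Theorem \ref{t_ci}, which is valid in all characteristics and is a relative form of the main result of \cite{IPS22}. The substance of Theorem \ref{thmA} is the converse, where an extension has to be built over an arbitrary ring that is not a complete intersection.

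The construction uses the homotopy Lie algebra $\pi^*(R)$ and its dual $\pi_*(R)$. The space $\A_R$ is $\pi_2(R)$. An element $\chi$ of $\pi^n(R)$ defines a complex $L_\chi$ whose homology consists of two copies of $k$. When $n\ges3$ one has $\cV_R(L_\chi)=\A_R=\cV_R(k)$, so support varieties over $R$ do not see $\chi$. Those over extensions of $R$ do.

\begin{introthm}\label{thmB}
Let $R$ be a local ring whose residue field has positive characteristic, and let $w$ be a nonzero element of $\pi_{2i}(R)$. There are a finite free extension $R\to S$ with $\cV_S(S\otimes_Rk)=\A_S$, and a point $a\in\A_S$, such that for all $\chi\in\pi^{2i}(R)$,
\[
a\in\cV_S(S\otimes_RL_\chi)\iff\chi(w)=0 .
\]
\end{introthm}

By a theorem of Halperin \cite{Ha87}, none of the spaces $\pi_{2i}(R)$ vanishes unless $R$ is a complete intersection. So the failure of functoriality cannot be repaired by any invariant that is computed from a finite stage of the minimal model of $R$; see Corollary \ref{c_stage}.

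The third result shows how it can be repaired, for every ring and in every characteristic. Write $\cP_R(M)$ for the class of $2$-periodic complexes $C$ of finite free $R$-modules such that $C\otimes_RM$ is not exact.

\begin{introthm}\label{thmC}
Let $R$ be any local ring. For $M$ and $N$ in $D^f(R)$, the following are equivalent.
\begin{enumerate}
\item $\cP_R(M)\subseteq\cP_R(N)$.
\item $\cP_S(F(M))\subseteq\cP_S(F(N))$ for every kernel functor $F\colon D^f(R)\to D^f(S)$.
\item $\cV_S(F(M))\subseteq\cV_S(F(N))$ for every kernel functor $F\colon D^f(R)\to D^f(S)$.
\item $\cV_S(S\otimes_RM)\subseteq\cV_S(S\otimes_RN)$ for every finite free extension $R\to S$.
\end{enumerate}
\end{introthm}

We do not know whether Theorem \ref{thmA} holds for all rings of residue characteristic zero. Our construction is analogous to that of finite dimensional representations of a Weyl algebra, and it does not work there. We do prove the theorem in characteristic zero under a condition on Koszul homology, which covers Golod rings, monomial rings, and rings of codepth at most three.

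Section \ref{s_prelim} collects background and describes support varieties through twisted Koszul complexes. Section \ref{s_ci} contains the formula for complete intersections, and a dimension estimate that holds over all rings. Theorem \ref{thmC} is proved in Section \ref{s_periodic}, and Theorems \ref{thmA} and \ref{thmB} in Section \ref{s_hla}. Section \ref{s_zero} deals with characteristic zero.

\section{Preliminaries}\label{s_prelim}

\subsection{Conventions}
Local homomorphisms induce the identity on $k$. Dg algebras are nonnegatively graded and strictly graded commutative; our reference for them is \cite{Av10}. Square brackets denote the adjunction of exterior and polynomial variables, and angle brackets that of exterior and divided power variables. A dg module that is bounded below, and free as a graded module, is semifree. We write $K^R$ for the Koszul complex on a minimal generating set of $\m_R$, and $\widehat M$ for $\widehat R\otimes_RM$.

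\subsection{Cohomological support varieties}

\begin{chunk}\label{c_support}
Let $\widehat R\cong Q/I$ with $Q$ complete regular and $I\subseteq\m_Q^2$, and let $E$ be the Koszul complex over $Q$ on a minimal generating set of $I$. We use the following facts from \cite{Po21}; see also \cite[Section 1]{Wa25}. For $M$ in $D^f(R)$, the set $\cV_R(M)$ is a closed cone in $\A_R$ that depends only on the isomorphism class of $\widehat M$ in $D(E)$. It is empty precisely when $M\simeq0$, and $\cV_R(k)=\A_R$. For $f\in I\setminus\m_QI$, the class $\overline f$ lies in $\cV_R(M)$ if and only if $k\lotimes_{Q/(f)}\widehat M$ has unbounded homology.
\end{chunk}

\begin{chunk}\label{c_restriction}
A local homomorphism $\varphi\colon R\to S$ lifts to suitably chosen minimal Cohen presentations, and so induces a linear map $\cV_\varphi\colon\A_R\to\A_S$. Watson's restriction theorem \cite[Theorem A]{Wa25} states that if $M$ is in $D^f(S)$ and $\Ho(M)$ is finitely generated over $R$, then
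\[
\cV_R(M)=\cV_\varphi^{-1}(\cV_S(M)).
\]
\end{chunk}

\begin{definition}\label{d_kernel}
A \emph{kernel} from $R$ to $S$ consists of local homomorphisms
\[
R\xrightarrow{\ \alpha\ }T\xleftarrow{\ \beta\ }S
\]
and an object $W$ of $D^f(T)$ that has finite flat dimension over $R$ and finitely generated homology over $S$. The associated \emph{kernel functor} $D^f(R)\to D^f(S)$ sends $M$ to $W\lotimes_RM$.
\end{definition}

Restriction along a finite map $S\to R$ is the case $T=W=R$. Base change along a map $R\to S$ of finite flat dimension is the case $T=W=S$.

\subsection{Twisted complexes}
We regard $2$-periodic complexes as $\Z/2$-graded complexes.

\begin{lemma}\label{l_perturb}
Let $(Y,\del)$ be a bounded exact complex. Let $\delta$ be an additive endomorphism of $Y$ with $\delta(Y_j)\subseteq Y_{\ges j}$ for all $j$ and $(\del+\delta)^2=0$. Then every cycle of $\del+\delta$ is a boundary.
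\end{lemma}

\begin{proof}
If $y_j$ is the lowest component of a cycle $y$, then $\del y_j=0$, so $y_j=\del x$ for some $x\in Y_{j+1}$. The cycle $y-(\del+\delta)x$ lies in $Y_{>j}$. Since $Y$ is bounded, this process ends.
\end{proof}

\begin{chunk}\label{c_twist}
Let $u$ be an exterior variable of odd positive degree with $\del u=0$. For a bounded dg $\Z[u]$-module $Y$, let $Y^u$ be the $\Z/2$-graded complex $(Y,\del+u)$. We call $Y$ \emph{$u$-acyclic} when $Y^u$ is exact. This property is closed under shifts and extensions.

Lemma \ref{l_perturb}, applied to a mapping cone, shows that a quasiisomorphism of bounded dg $\Z[u]$-modules induces an isomorphism on $\Ho((-)^u)$. Soft truncations of dg $\Z[u]$-modules are dg $\Z[u]$-modules, functorially. Hence $u$-acyclicity makes sense for every dg $\Z[u]$-module with bounded homology, and depends only on its isomorphism class in the derived category.

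Suppose $|u|=1$ and $Y$ is a bounded dg $k[u]$-module. Resolving $k$ by $k[u]\langle y\mid\del y=u\rangle$ shows that $k\lotimes_{k[u]}Y$ agrees with $Y^u$ in high degrees. So $Y$ is $u$-acyclic if and only if $k\lotimes_{k[u]}Y$ has bounded homology.
\end{chunk}

\begin{chunk}\label{c_nakayama}
Let $Y$ be a $\Z/2$-graded complex of finitely generated modules over a local ring, and $K$ the Koszul complex on finitely many elements of the maximal ideal. Then $Y$ is exact if and only if $K\otimes Y$ is. This follows from Nakayama's lemma, one element at a time.
\end{chunk}

The next two lemmas are forms of the standard description of support by periodic complexes; compare \cite{AB00a,Po21,BGP25}.

\begin{lemma}\label{l_rank}
Let $\Lambda=k[e_1,\dots,e_c]$ be an exterior algebra on cycles of degree one, and $U$ a dg $\Lambda$-module with finite dimensional homology. Then $k\lotimes_\Lambda U$ has bounded homology if and only if $U$ is $u$-acyclic for every nonzero $u\in\Lambda_1$.
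\end{lemma}

\begin{proof}
We may assume that $U$ is finite dimensional. The graded dual of $k\lotimes_\Lambda U$ is the finite free module $k[\chi_1,\dots,\chi_c]\otimes_kU^*$ with differential $\del+\sum\chi_ie_i$; see \cite{AB00a}. View it as a $\Z/2$-graded complex. Its fiber at a point $u\in\Lambda_1$ is dual to $U^u$. By \ref{c_nakayama}, this fiber is exact if and only if the localization at $u$ is exact. The homology is a finitely generated graded module, so it is finite dimensional precisely when it vanishes at all $u\ne0$.
\end{proof}

Recall the isomorphism $\A_R\cong\Ho_1(K^{\widehat R})\cong\Ho_1(K^R)$. It sends $\overline f$ to the class of any $\tilde z\in K^Q_1$ with $\del\tilde z=f$.

\begin{lemma}\label{l_koszul}
Let $f$ be any element of $I$, let $Q[e]$ be the Koszul complex on $f$, and let $z\in K^R_1$ be a cycle whose class corresponds to $\overline f$. For $M$ in $D^f(R)$, the following are equivalent.
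\begin{enumerate}
\item $\overline f\in\cV_R(M)$.
\item $k\lotimes_{Q[e]}\widehat M$ has unbounded homology.
\item The dg $k[e]$-module $k\lotimes_Q\widehat M$ is not $e$-acyclic.
\item $K^R\otimes_RM$, with $u$ acting as multiplication by $z$, is not $u$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (2) and (3) follows from \ref{c_twist}.

Condition (4) depends only on the class of $z$. Indeed, let $t_1,t_2,\dots$ be the variables of $K^R$ and let $b=rt_it_j$ with $r\in R$. Then $b\,\del b=0$, so the unit $1+b$ satisfies
\[
(\del+z)\circ(1+b)=(1+b)\circ(\del+z+\del b).
\]
Also $K^R\otimes_RM\to K^R\otimes_R\widehat M$ is a quasiisomorphism. We may therefore assume that $R$ is complete, $M$ is bounded, and $z$ is the image of $\tilde z$.

The dg algebra $K^Q[e]\langle y\mid\del y=\tilde z-e\rangle$ is a semifree resolution of $k$ over $Q[e]$. Its tensor product with $M$ agrees with $(K^R\otimes_RM)^u$ in high degrees. So (2) and (4) are equivalent. If $\overline f\neq0$, then (1) and (2) are equivalent by \ref{c_support}. If $\overline f=0$, take $z=0$; then (1) and (4) both say that $M\not\simeq0$.
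\end{proof}

\section{Complete Intersections}\label{s_ci}

In this section $k$ has any characteristic. When $R=T$, the theorem below is the join formula of Iyengar, Pollitz, and Sanders \cite{IPS22}. Our proof follows their idea of passing to an exterior algebra and using its coproduct.

\begin{theorem}\label{t_ci}
Let $\alpha\colon R\to T$ be a local homomorphism, with $R$ a complete intersection. Let $W$ in $D^f(T)$ have finite flat dimension over $R$. For $M$ in $D^f(R)$,
\[
\cV_T(W\lotimes_RM)=\cV_T(W)+\cV_\alpha(\cV_R(M)).
\]
If $W$ and $M$ are nonzero, this variety has dimension $\dim\cV_T(W)+\dim\cV_R(M)$.
\end{theorem}

\begin{proof}
We may assume that $W$ and $M$ are nonzero. The hypothesis on $W$ is used only to know that $W\lotimes_RM$ has bounded homology, so we may complete. Choose minimal Cohen presentations $R=Q/I$ and $T=Q'/J$ and a lift $\tilde\alpha\colon Q\to Q'$. Let $f_1,\dots,f_c$ minimally generate $I$. Fix $a\in\A_T$ and a lift $h\in J$ of it, and set
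\[
E=Q[e_1,\dots,e_c\mid\del e_i=f_i],\qquad E'=Q'[e_1,\dots,e_c,e\mid\del e_i=\tilde\alpha(f_i),\ \del e=h].
\]
Take bounded below semifree resolutions $\widetilde W\to W$ over $E'$ and $\widetilde M\to M$ over $E$. As $R$ is a complete intersection, $E\to R$ is a quasiisomorphism. Hence $\widetilde W\otimes_E\widetilde M$ is a semifree resolution of $W\lotimes_RM$ over $E'$.

Put $\Lambda=k\otimes_QE$ and $\Lambda'=k\otimes_{Q'}E'=\Lambda[e]$, and identify $\Lambda_1$ with $\A_R$. The dg modules $Y=k\otimes_{Q'}\widetilde W$ and $Z=k\otimes_Q\widetilde M$ have finite dimensional homology. Make $U=Y\otimes_kZ$ into a dg $\Lambda'$-module by letting $e$ act as $e\otimes1$ and $e_i$ as $e_i\otimes1-1\otimes e_i$. Filtering by the degree in $Z$ shows that $U$ is free as a graded $\Lambda'$-module. So it is semifree over $\Lambda'$ and over $\Lambda$. Since $k\otimes_\Lambda U=Y\otimes_\Lambda Z$, we get
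\begin{equation}\label{e_two}
k\lotimes_\Lambda U\simeq k\lotimes_{Q'}(W\lotimes_RM)
\qquad\text{and}\qquad
k\lotimes_{\Lambda'}U\simeq k\lotimes_{Q'[e]}(W\lotimes_RM).
\end{equation}

Let $u=\lambda e+b$ with $\lambda\in k$ and $b\in\Lambda_1$. After replacing $Y$ and $Z$ by bounded truncations we have $U^u=Y^u\otimes_kZ^{-b}$. By the K\"unneth formula and Lemma \ref{l_koszul}(3), the module $U$ fails to be $u$-acyclic exactly when
\begin{equation}\label{e_cond}
\lambda a+\cV_\alpha(b)\in\cV_T(W)\qquad\text{and}\qquad -b\in\cV_R(M).
\end{equation}
The first complex in \eqref{e_two} has bounded homology because $Q'$ is regular. By Lemma \ref{l_rank}, the only solution of \eqref{e_cond} with $\lambda=0$ is therefore $b=0$. By the same lemma and Lemma \ref{l_koszul}(2), the point $a$ lies in $\cV_T(W\lotimes_RM)$ if and only if \eqref{e_cond} has a nonzero solution. Such a solution can be scaled to have $\lambda=1$, which proves the formula.

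We have also shown that the linear map $(x,b)\mapsto x+\cV_\alpha(b)$ vanishes on the cone $\cV_T(W)\times\cV_R(M)$ only at the origin. Its restriction to that cone is thus finite, and this gives the dimension.
\end{proof}

Combining this with \ref{c_restriction} answers Question \ref{q_main} for kernel functors out of a complete intersection. No assumption is made on $S$ or $T$.

\begin{corollary}\label{c_ci}
Let $R$ be a complete intersection and $F\colon D^f(R)\to D^f(S)$ the functor given by a kernel $(\alpha,\beta,W)$. Then for all $M$ in $D^f(R)$,
\[
\cV_S(F(M))=\cV_\beta^{-1}\bigl(\cV_T(W)+\cV_\alpha(\cV_R(M))\bigr).
\]
\end{corollary}

Over an arbitrary ring there is still an estimate for flat maps. Its first inequality, for $M=R$, is a case of \cite[Theorem B]{Wa25}.

\begin{proposition}\label{p_bounds}
Let $\varphi\colon R\to S$ be a flat local homomorphism with closed fiber $\overline S$. For every nonzero $M$ in $D^f(R)$,
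\[
\dim\cV_R(M)\les\dim\cV_S(S\otimes_RM)\les\dim\cV_R(M)+\dim\cV_{\overline S}(\overline S).
\]
\end{proposition}

\begin{proof}
Let $\rho\colon S\to\overline S$ be the projection. Avramov \cite{Av77} proved that the sequence
\[
0\longrightarrow\A_R\xrightarrow{\ \cV_\varphi\ }\A_S\xrightarrow{\ \cV_\rho\ }\A_{\overline S}
\]
is exact. Set $V=\cV_S(S\otimes_RM)$. By Lemma \ref{l_koszul}(4) and \ref{c_nakayama}, tensoring with a Koszul complex on elements of the maximal ideal does not change support. The complex $K^S\otimes_RM$ has homology of finite length, so \ref{c_restriction} gives $\cV_\varphi^{-1}(V)=\cV_R(K^S\otimes_RM)$. The latter equals $\cV_R(M)$, by Lemma \ref{l_koszul}(4), faithful flatness, and \ref{c_nakayama}.

Next, $K^R\otimes_RM$ is built from shifts of $k$ by finitely many extensions. Therefore
\[
V=\cV_S(S\otimes_RK^R\otimes_RM)\subseteq\cV_S(\overline S)=\cV_\rho^{-1}(\cV_{\overline S}(\overline S)).
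\]
Thus $\cV_\rho$ maps the cone $V$ into $\cV_{\overline S}(\overline S)$, and the fiber over the origin is a copy of $\cV_R(M)$. Both inequalities follow.
\end{proof}

\section{Periodic Complexes}\label{s_periodic}

In this section we prove Theorem \ref{thmC}. The characteristic of $k$ is again arbitrary.

\begin{definition}
A \emph{periodic complex} over $R$ is a finite free module $C=C_0\oplus C_1$ with an odd endomorphism $d$ such that $d^2=0$. It is \emph{minimal} if $d(C)\subseteq\m_RC$. For a bounded complex $M$, let $\cP_R(M)$ be the class of periodic complexes $C$ for which the $\Z/2$-graded complex $C\otimes_RM$ is not exact.
\end{definition}

By Lemma \ref{l_perturb}, $\cP_R(M)$ depends only on the isomorphism class of $M$ in the derived category. As $R$ is local, every periodic complex is the direct sum of a minimal one and a contractible one.

\begin{lemma}\label{l_rigid}
Let $u$ have odd positive degree, and let $N$ be a dg $R[u]$-module that is perfect over $R$. There is a minimal periodic complex $C$ such that, for all $M$ in $D^f(R)$, the complex $C\otimes_RM$ is exact if and only if $N\lotimes_RM$ is $u$-acyclic.
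\end{lemma}

\begin{proof}
Choose a semifree resolution of $N$ over $R[u]$ that is bounded below and finitely generated over $R$ in each degree. Since $N$ is perfect over $R$, its soft truncation $N'$ in a high enough degree is a bounded complex of finite free $R$-modules. It is still a dg $R[u]$-module, and $N'\otimes_RM\simeq N\lotimes_RM$ over $R[u]$. Take for $C$ the minimal part of $(N')^u$.
\end{proof}

\begin{proposition}\label{p_to}
Let $F\colon D^f(R)\to D^f(S)$ be a kernel functor and $a\in\A_S$. There is a periodic complex $C$ over $R$ such that for all $M$ in $D^f(R)$,
\[
a\in\cV_S(F(M))\iff C\in\cP_R(M).
\]
\end{proposition}

\begin{proof}
Let $(\alpha,\beta,W)$ be the kernel. Set $N=K^T\otimes_TW$, with $u$ acting by a cycle that represents $\cV_\beta(a)$. Then $N$ has finite flat dimension over $R$ and $\Ho(N)$ is finite dimensional over $k$, so $N$ is perfect over $R$. By \ref{c_restriction} and Lemma \ref{l_koszul}, the point $a$ lies in $\cV_S(F(M))$ if and only if $N\lotimes_RM$ is not $u$-acyclic. Now apply Lemma \ref{l_rigid}.
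\end{proof}

Conversely, every periodic complex arises from a finite free extension.

\begin{proposition}\label{p_from}
Let $C$ be a periodic complex over $R$. There are a finite free extension $R\to S$ and a point $a\in\A_S$ such that for all $M$ in $D^f(R)$,
\[
a\in\cV_S(S\otimes_RM)\iff C\in\cP_R(M).
\]
If $C$ is minimal and nonzero, then in addition $\cV_S(S\otimes_Rk)=\A_S$.
\end{proposition}

\begin{proof}
Set $R'=R[y]/(y^2)$, with $y$ of degree zero. Forget the grading of $C$, and make it an $R'$-module by letting $y$ act as $d$. Let $S=R'\ltimes C$ be the trivial extension, and $\beta\colon R'\to S$ the inclusion. Then $R\to S$ is a finite free extension.

Write $K^{R'}=K^R\otimes_RR'[t\mid\del t=y]$. Let $a'\in\A_{R'}$ be the class of the cycle $yt$, and set $a=\cV_\beta(a')$. By \ref{c_restriction}, the point $a$ lies in $\cV_S(S\otimes_RM)$ if and only if $a'$ lies in $\cV_{R'}(S\otimes_RM)$. With $u$ acting as $yt$, we have
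\[
(K^{R'}\otimes_{R'}S\otimes_RM)^u\cong K^R\otimes_R(S\oplus tS)\otimes_RM,
\]
where $S\oplus tS$ is the periodic complex in which both maps are multiplication by $y$. It decomposes as
\[
(R'\oplus tR')\oplus(C_0\oplus tC_1)\oplus(C_1\oplus tC_0).
\]
The first summand is contractible over $R$. The other two are $C$ and its shift. The equivalence now follows from Lemma \ref{l_koszul} and \ref{c_nakayama}.

Suppose $C$ is minimal and nonzero. Then the maximal ideal $\mathfrak n$ of $\overline S=S\otimes_Rk$ has square zero and dimension $r\ges2$. For any cycle $z\in K^{\overline S}_1$, the map $\del+z$ kills $\mathfrak nK^{\overline S}$. So its kernel has dimension at least $r2^r$, while its image has dimension at most $2^r$. Thus $\cV_{\overline S}(\overline S)=\A_{\overline S}$, which is also a case of \cite[Theorem 4.1]{BGP24}. Finally \ref{c_restriction} gives $\cV_S(\overline S)=\A_S$.
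\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Proposition \ref{p_to} shows that (1) implies (3). Condition (4) is a special case of (3), and it implies (1) by Proposition \ref{p_from}. The identity functor shows that (2) implies (1).

It remains to deduce (2) from (3). Let $F$ be given by a kernel $W$ over $T$, and let $S\to S'$ be a finite free extension. The ring $T\otimes_SS'$ is local with residue field $k$, and $S'\otimes_SF(-)$ is the kernel functor given by $W\otimes_SS'$. So by (3), the objects $F(M)$ and $F(N)$ satisfy condition (4) over $S$. Hence they satisfy condition (1) over $S$.
\end{proof}

\begin{remark}
If $R$ is a complete intersection, Corollary \ref{c_ci} shows that the conditions of Theorem \ref{thmC} are equivalent to $\cV_R(M)\subseteq\cV_R(N)$. For such rings $\cP_R$ and $\cV_R$ carry the same information.
\end{remark}

\section{The Homotopy Lie Algebra}\label{s_hla}

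In this section we prove Theorems \ref{thmA} and \ref{thmB}. By Proposition \ref{p_from}, we need a nonzero minimal periodic complex that becomes exact when tensored with $L_\chi$. We first reduce this to a problem over the fiber of the minimal model, where we may work over $k$ even if $R$ has mixed characteristic. We then solve that problem when $k$ has positive characteristic.

\begin{chunk}\label{c_model}
Let $Q[X]\to\widehat R$ be a minimal model; see \cite[Section 7.2]{Av10}. This is a quasiisomorphism of dg $Q$-algebras, where $X$ is a union of finite sets $X_n$ of variables of degree $n\ges1$, and $\del(X)\subseteq(\m_Q,X)^2$. The subalgebra $Q[X_1]$ is the Koszul complex $E$ of \ref{c_support}. In $k[X]=k\otimes_QQ[X]$ one has $\del(X)\subseteq(X)^2$. For $n\ges1$ set
\[
\pi_{n+1}(R)=kX_n\qquad\text{and}\qquad\pi^{n+1}(R)=\operatorname{Hom}_k(kX_n,k).
\]
Halperin \cite{Ha87} proved that if $R$ is not a complete intersection, then $X_n$ is nonempty for all $n\ges1$; see also \cite[Section 7.3]{Av10}.
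\end{chunk}

\begin{chunk}\label{c_L}
Let $\chi\in\pi^{n+1}(R)$. Consider the dg algebra
\[
L_\chi=k\oplus k\epsilon,\qquad|\epsilon|=n,\quad\epsilon^2=0,\quad\del=0 .
\]
Send $x\in X_n$ to $\chi(x)\epsilon$ and all other variables to zero. This kills $(X)^2$, so it defines a morphism of dg algebras $k[X]\to L_\chi$, and makes $L_\chi$ a dg $Q[X]$-module. Through the equivalence $D(Q[X])\simeq D(\widehat R)$ we view it as a complex over $\widehat R$, and hence over $R$. Its homology has finite length, so it lies in $D^f(R)$ and $\widehat{L_\chi}\simeq L_\chi$. These complexes are analogues, in higher degrees, of the ones used in \cite{Po19} to realize hypersurfaces as support varieties.

Over $Q[X_{<n}]$ one has $L_\chi\cong k\oplus\Sigma^nk$. In particular, $\cV_R(L_\chi)=\cV_R(k)=\A_R$ when $n\ges2$.
\end{chunk}

In the next two statements, $G$ is a dg subalgebra of $Q[X]$ generated over $Q$ by a subset of $X$, and $\overline G=k\otimes_QG$. For $G=E$, part (1) of the lemma appears in \cite[Section 2]{BGP24}.

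\begin{lemma}\label{l_fiber}
The following hold in $D(\overline G)$.
\begin{enumerate}
\item $\overline G\lotimes_Gk$ is a nonzero finite direct sum of shifts of $k$.
\item $\overline G\lotimes_GL_\chi$ is isomorphic to a dg module that has a finite filtration whose subquotients are shifts of $L_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a dg $G$-module $N$ is a bounded complex of free $Q$-modules, then $\overline G\lotimes_GN\simeq k\otimes_QN$.

(1) We construct a morphism of dg $Q$-algebras $\psi\colon Q[X]\to K^Q$ with $\psi(X)\subseteq\m_QK^Q$, by induction on degree. Suppose $\psi$ is defined on $X_{<j}$, and let $x\in X_j$. Then $\psi(\del x)$ is a cycle in $\m_Q^2K^Q$, so it equals $\del b$ for some $b\in K^Q_j$. The differential induces an injective map
\[
K^Q_j/\m_QK^Q_j\longrightarrow\m_QK^Q_{j-1}/\m_Q^2K^Q_{j-1}.
\]
Hence $b\in\m_QK^Q$, and we set $\psi(x)=b$. Now $K^Q\to k$ is a quasiisomorphism of dg $G$-modules. On $k\otimes_QK^Q$ the differential and all the variables act as zero, as required.

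(2) The map $K^Q\otimes_Q(Q\oplus Q\epsilon)\to L_\chi$ is a surjective quasiisomorphism of dg $Q$-algebras, so $Q[X]\to L_\chi$ lifts through it. Hence $\overline G\lotimes_GL_\chi$ is represented by the dg algebra $(k\otimes_QK^Q)\otimes_kL_\chi$, which has zero differential. Filter it by the powers of the ideal generated by $k\otimes_QK^Q_1$. The subquotients are finite direct sums of shifts of $L_\chi$.
\end{proof}

\begin{proposition}\label{p_transfer}
Let $P$ be a dg $\overline G$-algebra that is free of finite rank as a graded $\overline G$-module. Let $\omega\in P$ be a cycle of odd degree, and let $u$ act as multiplication by $\omega$. Assume that $P\otimes_{\overline G}k$ is not $u$-acyclic. Then there are a finite free extension $R\to S$ with $\cV_S(S\otimes_Rk)=\A_S$, and a point $a\in\A_S$, with the following properties.
\begin{enumerate}
\item If $\widehat M$ is isomorphic in $D(G)$ to a nonzero finite direct sum of shifts of $k$, then $a\in\cV_S(S\otimes_RM)$.
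\item If $P\otimes_{\overline G}L_\chi$ is $u$-acyclic, then $a\notin\cV_S(S\otimes_RL_\chi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
View $P$ as a dg $G[u]$-module and form the dg $\widehat R[u]$-module $N=P\lotimes_G\widehat R$. Since $P$ is finite semifree over $\overline G$, the complex $N$ is built by finitely many extensions from shifts of
\[
\overline G\lotimes_G\widehat R\simeq K^Q\otimes_Q\widehat R .
\]
Over $R$ this last complex is quasiisomorphic to $K^R$. So $N$ is perfect over $R$, and Lemma \ref{l_rigid} attaches to it a minimal periodic complex $C$.

For $M$ in $D^f(R)$ there are isomorphisms in $D(\Z[u])$
\[
N\lotimes_RM\simeq P\lotimes_G\widehat M\simeq P\otimes_{\overline G}(\overline G\lotimes_G\widehat M).
\]
If $M$ is as in (1), then by Lemma \ref{l_fiber}(1) the right side is a nonzero sum of shifts of $P\otimes_{\overline G}k$. It is not $u$-acyclic, so $C\in\cP_R(M)$. In particular $C\ne0$. If $\chi$ is as in (2) and $M=L_\chi$, then by Lemma \ref{l_fiber}(2) the right side has a finite filtration with $u$-acyclic subquotients. So $C\notin\cP_R(L_\chi)$. Now apply Proposition \ref{p_from} to $C$.
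\end{proof}

A variable $w\in X_n$ need not be a cycle. To turn it into one we kill the variables of lower degree. This is the usual acyclic closure of a minimal model, as in \cite[Section 7.2]{Av10}. We include the construction because we need assertion (3) below.

\begin{lemma}\label{l_closure}
Let $n\ges1$, let $B=k[X_{<n}]$, and let $\fa=(X_{<n})B$. There is a dg algebra $B\langle Y\rangle$, with one variable $y_x$ of degree $|x|+1$ for each $x\in X_{<n}$, such that:
\begin{enumerate}
\item $\Ho(B\langle Y\rangle)=k$;
\item $\del y_x-x$ lies in the ideal generated by $X_{<|x|}$, for each $x\in X_{<n}$;
\item every cycle in $\fa^2$ is the boundary of an element of $\fa B\langle Y\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (1) and (2) imply (3). By (1), a homogeneous cycle in $\fa^2$ has the form $\del(b_0+b)$, where $b\in\fa B\langle Y\rangle$ and $b_0\in k\langle Y\rangle$ has positive degree. Since $\del\fa\subseteq\fa^2$ and $\del Y\subseteq\fa B\langle Y\rangle$, we have $\del b\in\fa^2B\langle Y\rangle$. Hence
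\[
\del b_0=\sum_x(\del y_x)\,D_x(b_0)
\]
also lies in $\fa^2B\langle Y\rangle$. Here $D_x$ is the left derivative with respect to $y_x$, which sends $y_x^{(j)}$ to $y_x^{(j-1)}$. Suppose $b_0\ne0$, and choose $x$ of largest degree with $D_x(b_0)\ne0$. By (2), the $x$-component of $\del b_0$ in
\[
\fa B\langle Y\rangle/\fa^2B\langle Y\rangle=\bigoplus_{x'\in X_{<n}}x'\,k\langle Y\rangle
\]
is $xD_x(b_0)\neq0$. This is a contradiction, so $b_0=0$.

We now obtain (1) and (2) by induction on $n$. For $n=1$ take $B\langle Y\rangle=k$. Suppose $B\langle Y\rangle$ has been built for some $n$. For each $x\in X_n$, assertion (3) gives $b_x\in\fa B\langle Y\rangle$ of degree $n$ with $\del b_x=\del x$. Then $B\langle Y\rangle[X_n]$ is the tensor product over $k$ of $B\langle Y\rangle$ with the free algebra on the cycles $x-b_x$. Adjoin variables $y_x$ with $\del y_x=x-b_x$. Each factor $k[x-b_x]\langle y_x\rangle$ has homology $k$, so (1) and (2) hold for $n+1$.
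\end{proof}

The algebra $B\langle Y\rangle$ has infinite rank over $B$ as soon as it contains a divided power variable. In positive characteristic it is a union of dg subalgebras of finite rank, and this is the only place where the characteristic is used.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $p$ be the characteristic of $k$ and set $n=2i-1$. After a linear change of the variables $X_n$ we may assume that $w\in X_n$. Let $G=Q[X_{<n},w]$; it is a dg subalgebra of $Q[X]$ for degree reasons. In the notation of Lemma \ref{l_closure} we have $\overline G=B[w]$, and there is $b\in\fa B\langle Y\rangle$ of degree $n$ with $\del b=\del w$.

Choose a power $q$ of $p$ with $q>n$. Let $\Gamma\subseteq k\langle Y\rangle$ be the span of the monomials in which every divided power has exponent less than $q$. It is finite dimensional. It is also a subalgebra, because
\[
\binom{r+s}{r}\equiv0\pmod p\qquad\text{whenever } r,s<q\les r+s .
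\]
The subalgebra $B\otimes_k\Gamma$ of $B\langle Y\rangle$ contains all elements of degree at most $n$. In particular it contains $b$ and every $\del y_x$. Since $\del(y_x^{(j)})=(\del y_x)y_x^{(j-1)}$, it is closed under the differential. Set
\[
P=(B\otimes_k\Gamma)\otimes_B\overline G\qquad\text{and}\qquad\omega=w-b .
\]
Then $P$ is a dg $\overline G$-algebra that is free of finite rank as a graded module, and $\omega$ is a cycle of odd degree $n$.

Let $\chi\in\pi^{2i}(R)$. The ideal $\fa$ acts as zero on $k$ and on $L_\chi$, while $b$ and $\del\Gamma$ lie in $\fa P$. So $P\otimes_{\overline G}k=\Gamma$ has zero differential and $\omega$ acts on it as zero. It is not $u$-acyclic, and Proposition \ref{p_transfer} provides $S$ and $a$.

Similarly, $P\otimes_{\overline G}L_\chi=\Gamma\oplus\Gamma\epsilon$ has zero differential, and $\omega$ acts on it as $\chi(w)\epsilon$. If $\chi(w)\ne0$, it is $u$-acyclic, so $a\notin\cV_S(S\otimes_RL_\chi)$. If $\chi(w)=0$, then $L_\chi\cong k\oplus\Sigma^nk$ over $G$, so $a\in\cV_S(S\otimes_RL_\chi)$.
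\end{proof}

\begin{corollary}\label{c_stage}
Suppose that $k$ has positive characteristic and $R$ is not a complete intersection. For every $j\ges1$ there are a finite free extension $R\to S$ and complexes $M$ and $N$ with homology of finite length such that $\widehat M\simeq\widehat N$ in $D(Q[X_{\les j}])$, and
\[
\dim\cV_S(S\otimes_RM)<\dim\cV_S(S\otimes_RN).
\]
In particular, $\cV_R(M)=\cV_R(N)$.
\end{corollary}

\begin{proof}
Pick an odd integer $n>j$. By Halperin's theorem there are $w\in\pi_{n+1}(R)$ and $\chi\in\pi^{n+1}(R)$ with $\chi(w)=1$. Take $S$ from Theorem \ref{thmB}, and set $M=L_\chi$ and $N=k\oplus\Sigma^nk$. These are isomorphic over $Q[X_{\les j}]$ by \ref{c_L}. The variety $\cV_S(S\otimes_RN)$ is all of $\A_S$, while the closed set $\cV_S(S\otimes_RM)$ misses the point $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Corollary \ref{c_ci} shows that (1) implies (2), and Theorem \ref{t_ci} with $T=W=S$ shows that (1) implies (3). Each of (2) and (3) implies (4). If (1) fails, then so does (4), by Corollary \ref{c_stage}.
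\end{proof}

\section{Characteristic Zero}\label{s_zero}

In any characteristic, the first condition of Theorem \ref{thmA} implies the other three, and each of them implies the fourth. We now prove the remaining implication for several classes of rings, with no restriction on $k$. Write $\Ho_j=\Ho_j(K^R)$.

\begin{theorem}\label{t_zero}
Let $R$ be a local ring that satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Ho_3\ne\Ho_1\Ho_2$;
\item some element of $\Ho_2\setminus\Ho_1^2$ has square zero.
\end{enumerate}
Then there are a finite free extension $R\to S$ and a complex $M$ with $\cV_R(M)=\cV_R(k)$ and
\[
\dim\cV_S(S\otimes_RM)<\dim\cV_S(S\otimes_Rk).
\]
\end{theorem}

\begin{proof}
The quasiisomorphisms $k[X]\leftarrow K^Q\otimes_QQ[X]\to K^{\widehat R}$ identify the algebras $\Ho(k[X])$ and $\Ho(K^R)$. The variables in $X_1$ and $X_2$ are cycles in $k[X]$. So an element of $(X)^2$ of degree two, respectively three, has class in $\Ho_1^2$, respectively $\Ho_1\Ho_2$. In each case we apply Proposition \ref{p_transfer} with $G=Q[X]$, and take $M=L_\chi$. This complex has full support by \ref{c_L}.

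(a) There is a cycle $\omega\in k[X]_3$ outside $(X)^2$. Choose $\chi\in\pi^4(R)$ so that $\omega$ maps to $\epsilon$ in $L_\chi$, and set $P=k[X]$. Then $L_\chi$ is $u$-acyclic and $k$ is not.

(b) There is a cycle $v\in k[X]_2$ outside $(X)^2$ with $v^2=\del s$ for some $s\in k[X]_5$. Choose $\chi\in\pi^3(R)$ so that $v$ maps to $\epsilon$. Set
\[
P=k[X][y\mid\del y=v]\qquad\text{and}\qquad\omega=vy-s .
\]
Then $P$ has rank two over $k[X]$, and $\omega$ is a cycle of degree five. On $P\otimes_{k[X]}k$ both $\del$ and $\omega$ vanish, so it is not $u$-acyclic. The module $P\otimes_{k[X]}L_\chi$ has basis $1,y,\epsilon,\epsilon y$, and $\del+\omega$ sends $1$ to $\epsilon y$ and $y$ to $\epsilon$. So it is $u$-acyclic.
\end{proof}

\begin{corollary}
The four conditions of Theorem \ref{thmA} are equivalent, in any characteristic, if $R$ has codepth at most three, or is Golod, or is a quotient of $k[\![x_1,\dots,x_r]\!]$ by a monomial ideal.
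\end{corollary}

\begin{proof}
Suppose $R$ is not a complete intersection. Then $\Ho_2\ne\Ho_1^2$ by a theorem of Assmus \cite{As59}. We check condition (b) of Theorem \ref{t_zero}. In codepth at most three, $\Ho_4=0$. Over a Golod ring, all products of classes of positive degree vanish. For a monomial ideal, polarization does not change the Koszul homology algebra, so we may assume the ideal is squarefree. Koszul homology is then concentrated in squarefree multidegrees. Hence any multihomogeneous element of $\Ho_2\setminus\Ho_1^2$ has square zero.
\end{proof}

\begin{remark}
The following case shows why the proof of Theorem \ref{thmB} needs positive characteristic. Suppose $w\in X_3$ has $\del w=e_1e_2$ in $k[X]$, with $e_1,e_2\in X_1$. Given square matrices $A_1$ and $A_2$ over $k$, the operator
\[
\del+e_1A_1+e_2A_2+w
\]
on a finite free $k[X]$-module has square zero if and only if $A_2A_1-A_1A_2=1$. Such matrices exist exactly when $k$ has positive characteristic. The algebra $\Gamma$ is a dg counterpart of the truncated polynomial representations of nilpotent Lie algebras in characteristic $p$, whose study goes back to Zassenhaus \cite{Za40}.

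By Theorem \ref{t_zero}, a counterexample to Theorem \ref{thmA} in characteristic zero would have $\Ho_3=\Ho_1\Ho_2$, and every element of $\Ho_2\setminus\Ho_1^2$ would have nonzero square. Whether one exists remains open.
\end{remark}

\end{document}
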